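# Probabilistic entanglement distillation beyond the projective robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projective robustness limits every probabilistic distillation protocol, and non-entangling operations attain this limit. We show that local operations and classical communication (LOCC) obey exponentially stronger limits, however small the probability of success. These follow from two new monotones, each defined on a single copy and never larger than the projective robustness. We determine the optimal LOCC error exponent of every mixed entangled two-qubit or isotropic state on an interval of rates that ends at the optimal rate. For isotropic states of local dimension $d\ge4$ and fidelity $1/d<F\le (d-1)/2d$, we determine it at all rates, and hence find the overhead of distilling one ebit. For any full-rank state, $n$ copies can suppress the error only to order $\lceil n/2\rceil$ in the smallest eigenvalue, where earlier bounds allowed order $n$. The main tool is a quantitative no-cloning inequality that survives postselection.

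---

Postselection can improve the output of a distillation protocol, but only up to a point. Following the eigenvalue bound of Fang and Liu [1], Regula [2,3] showed that the projective robustness $\Omega$ bounds the error of all probabilistic protocols, and that non-entangling maps attain the bound. Its regularization gives the probabilistic distillation rate under such maps [4]. Conditional error exponents were later obtained for approximately non-entangling and dually non-entangling instruments [5].

These classes contain maps that separated laboratories cannot implement, and much less is known for LOCC. Optimal single-copy filtering of two qubits is understood [6,7], and semidefinite relaxations treat a few copies [8]. Exponents of undetected error are known for high-rate qubit codes [9], which correspond to both parties projecting onto the same code. Recent theorems exclude universal purification by separable maps [10,11]. For magic states, stabilizer protocols need at least twice as many inputs as their order of error suppression [12].

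Here we strengthen the error and overhead bounds of Ref. [2] for all LOCC protocols and any number of copies, and we show that the new bounds are tight for standard families of states. The improvement is specific to local operations, as it has to be, since $\Omega$ is exact for non-entangling maps. We state the results first and prove them in the Appendix.

### Entanglement transformations

All systems are bipartite and finite dimensional, and $\log$ is to base 2. We write $\Gamma_k=\sum_{i,j=1}^k|ii\rangle\langle jj|$, so that $\Phi_k=\Gamma_k/k$ is a maximally entangled state.

A completely positive map is *separable* if it has Kraus operators of the form $a\otimes b$. The accepted branches of any LOCC protocol form a separable map. Conversely, every separable map is proportional to the accepted part of an LOCC protocol. Since we do not constrain the success probability, the two classes are equivalent here.

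For a separable map $\mathcal E$ with output $\mathbb C^m\otimes\mathbb C^m$, $m\ge2$, define
$$
f(X)=\operatorname{Tr}\Phi_m\mathcal E(X),\qquad e(X)=\operatorname{Tr}(\mathbb 1-\Phi_m)\mathcal E(X).
$$
The error on input $\rho$, conditioned on success, is $\varepsilon=e(\rho)/[f(\rho)+e(\rho)]$. Our figure of merit is
$$
Q_m(\rho)=\sup_{\mathcal E}\,(m-1)\frac{1-\varepsilon}{\varepsilon},
$$
so the optimal error is $[Q_m(\rho)/(m-1)+1]^{-1}$. The *error exponent at rate* $r$ is the limit of $-\frac1n\log\varepsilon$ for optimal protocols on $\rho^{\otimes n}$, with $m=\max\{2,\lceil 2^{rn}\rceil\}$.

### Projective monotones

The projective robustness of entanglement is
$$
\Omega(\rho)=\inf\{\gamma\mid \rho\le\sigma\le\gamma\rho,\ \sigma\text{ separable}\},
$$
where $\sigma$ is unnormalized. In our notation, the bounds of Ref. [2] read
$$
Q_m(\rho^{\otimes n})\le\Omega(\rho^{\otimes n})\le\Omega(\rho)^n. \tag{1}
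$$

We modify this definition by allowing entangled terms in the operator that dominates $\rho$, and charging for them in the second inequality. Charging each term its Schmidt number gives the *projective Schmidt number*
$$
\Xi(\rho)=\inf\Big\{\gamma\ \Big|\ \rho\le\sum_k\sigma_k,\ \ \sum_k k\,\sigma_k\le\gamma\rho\Big\}.
$$
Here the sums are finite, and $\sigma_k\ge0$ has Schmidt number at most $k$.

The second charge replaces $\Gamma_k$ by a partly erased version of itself,
$$
P_{k,\theta}=\tfrac12\left(\theta k\,\Gamma_k+\theta^{-1}\mathbb 1\right).
$$
The *projective erasure robustness* $\Theta(\rho)$ is the infimum of all $\gamma$ such that
$$
\rho\le\sigma+\Lambda(\Gamma_k),\qquad \sigma+\Lambda(P_{k,\theta})\le\gamma\rho \tag{2}
$$
for some $k\ge2$, $\theta\ge1$, separable operator $\sigma$, and separable map $\Lambda$.

### No-go theorem for entanglement transformations

Write $\rho\to\rho'$ if $\rho'$ is a limit of normalized outputs of separable maps acting on $\rho$.

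**Theorem 1.** *If $\rho\to\rho'$, then $\Xi(\rho)\ge\Xi(\rho')$ and $\Theta(\rho)\ge\Theta(\rho')$. Both monotones are at most $\Omega$, and $\Xi$ is at most the Schmidt number.*

### Probabilistic entanglement distillation

The first monotone limits how much entanglement can be extracted.

**Theorem 2.** *Every probabilistic LOCC protocol taking $\rho^{\otimes n}$ to $\Phi_m$ with error $\varepsilon$ satisfies $1-\varepsilon\le\Xi(\rho)^n/m$.*

The second limits the accuracy, even when the target is a single ebit.

**Theorem 3.** *If (2) holds, then for all $n\ge1$ and $m\ge2$,*
$$
Q_m(\rho^{\otimes n})\le c_n\gamma^n,\qquad c_n=2(n+1)^2\,\theta\ln(2\theta).
$$
*One can take $c_n=2(n+1)$ if $\theta=1$, and $c_n=2(n+1)^2\ln(2\theta)$ if $\sigma=0$ and $n$ is even. In particular, the error of distilling one ebit decays with exponent at most $\log\Theta(\rho)$.*

The idea comes from the quantum Singleton bound [13]: a protocol cannot tolerate the erasure of a block and also the erasure of its complement. Related zero-error obstructions underlie Refs. [10,11]. We need a quantitative version for two unrelated local filters, with no assumption on how often they succeed. This is Lemma 7 in the Appendix.

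### Achievability

We treat two families, each described by a parameter $C\in(0,1]$.

* **Entangled two-qubit states.** Let $\lambda_1\ge\dots\ge\lambda_4$ be the square roots of the eigenvalues of $\rho(Y\otimes Y)\rho^T(Y\otimes Y)$, where $Y$ is the Pauli matrix [14]. Set $d=2$ and
$$C=\frac{\lambda_1-\lambda_2-\lambda_3-\lambda_4}{\lambda_1+\lambda_2+\lambda_3+\lambda_4}.$$
* **Entangled isotropic states.** For $\rho=F\Phi_d+(1-F)\frac{\mathbb 1-\Phi_d}{d^2-1}$ with $F>1/d$, set $C=\frac{dF-1}{d-1}$.

In both cases let $\mu=1+(d-1)C$. For isotropic states, $\mu=dF$.

**Theorem 4.** *For these states $\Xi(\rho)=\mu$, and*
$$
\tfrac23\,\mu^n\le Q_m(\rho^{\otimes n})\le4\,\mu^n\qquad\text{whenever }\ 2d^{\lceil Cn\rceil}\le m\le d^n .
$$
*The lower bound holds for all $2\le m\le d^n$.*

The probabilistic LOCC distillation rate is therefore $\log\mu$, and by Theorem 2 the fidelity vanishes above it. The error exponent is exactly $\log\mu-r$ for $C\log d<r<\log\mu$. This interval is nonempty whenever $C<1$. (The two-qubit states with $C=1$ are those that can be filtered arbitrarily close to $\Phi_2$, so their optimal error is zero at all rates up to 1.)

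For comparison, $\Omega$ is multiplicative on isotropic states and equals $(d-1)F/(1-F)$ [4]. On entangled Bell-diagonal states, its regularized value is $(1+C)/(1-C)$ [5]. The two-qubit rate thus drops from $\log\frac{1+C}{1-C}$ under non-entangling maps to $\log(1+C)$ under LOCC.

Low rates, including the single-ebit problem, require Theorem 3.

**Theorem 5.** *Let $\rho$ be isotropic with $1/d<F<1$.*

*(i) If $F\le(d-1)/2d$, then $\Theta(\rho)=dF$, and for all $2\le m\le d^n$,*
$$
\tfrac23\,(dF)^n\le Q_m(\rho^{\otimes n})\le2(n+1)\,(dF)^n .
$$
*(ii) Otherwise, with $\delta=d(1-F)/(d^2F-1)$,*
$$
\Theta(\rho)\le\frac{1+\delta}{2}+\frac{1-\delta}{2}\sqrt{1+\frac d\delta}.
$$
*In addition, $\Theta<\Omega$ for every full-rank entangled two-qubit state.*

In case (i), the exponent is $\log(dF)-r$ at every rate $0\le r<\log(dF)$. It is attained by twirling all copies together and projecting locally onto $m$ dimensions, the protocol of Ref. [15].

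As an example of (ii), take qubits with $F=3/4$. Equation (1) allows the error of one ebit to fall as $3^{-n}$. Up to polynomial factors, we find that it cannot fall faster than $(7/4)^{-n}$, while $(3/2)^{-n}$ is achievable. At $F=0.99$, the base of the bound drops from $99$ to less than $9.1$.

Relaxing LOCC to maps with positive partial transpose (PPT) cannot give these bounds. On isotropic states, PPT maps attain (1) within a factor of 3, as we check in the Appendix. A similar separation appears in Ref. [10].

### Many-copy distillation overheads

**Corollary 6.** *(i) If $1<\Theta(\rho)<\infty$, distilling one ebit with error $\varepsilon\to0$ by probabilistic LOCC requires*
$$
n\ge(1-o(1))\,\frac{\log(1/\varepsilon)}{\log\Theta(\rho)}
$$
*copies. For the states of Theorem 5(i), the least number of copies is $\frac{\log(1/\varepsilon)}{\log(dF)}+O(\log\log\frac1\varepsilon)$.*

*(ii) Let $\rho$ have smallest eigenvalue $\lambda_{\min}>0$, and let $d\ge2$ be its smaller local dimension. Then*
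$$
Q_m(\rho^{\otimes n})\le2(n+1)^2\,\ln\!\Big(\frac1{\lambda_{\min}}\Big)\Big(\frac d{\lambda_{\min}}\Big)^{\lceil n/2\rceil}.
$$

For $\rho=(1-p)\Phi_d+p\,\mathbb 1/d^2$, Eq. (1) permits an error of order $p^n$. Part (ii) limits this to $p^{\lceil n/2\rceil}$, up to a logarithm, even if the protocol depends on $p$. Suppression to order $\ell$ therefore needs $2\ell-1$ copies instead of $\ell$.

This order cannot be improved in general. For odd $n$ and prime $d>n$, there is an $[[n,1,(n+1)/2]]_d$ code [16]. Projecting onto it and its conjugate gives error $O(p^{(n+1)/2})$. For even $n$, one copy is discarded.

### Conclusions

We have strengthened the projective robustness bounds for all probabilistic LOCC protocols. The new monotones give exact error exponents for two-qubit and isotropic states at high rates, exact overheads for a range of isotropic states, and a doubling of the overhead bound at weak noise.

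The zero-rate exponent of isotropic states with $F>(d-1)/2d$ remains undetermined, and this includes all entangled qubit and qutrit isotropic states. It lies between $\log(dF)$ and the logarithm of the bound in Theorem 5(ii).

---

## Appendix: Proofs

The functionals $f$ and $e$ are positive. Separable maps do not increase the Schmidt number, and a state of Schmidt number at most $k$ has overlap at most $k/m$ with $\Phi_m$ [17]. Hence
$$
m f(X)\le k\,[f(X)+e(X)]\quad\text{if }X\ge0\text{ has Schmidt number at most }k. \tag{3}
$$

### Proofs of Theorems 1 and 2

Taking only $\sigma_1\neq0$, or $\Lambda=0$, gives $\Xi,\Theta\le\Omega$. Taking the single term $\sigma_k=\rho$ gives the Schmidt number bound.

Suppose that $\mathcal E_j(\rho)\to\rho'$, with the normalization absorbed into the separable maps $\mathcal E_j$. Applying $\mathcal E_j$ to a feasible point for $\rho$ gives a feasible point for $\mathcal E_j(\rho)$ with the same $\gamma$, $k$ and $\theta$.

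The operators $\mathcal E_j(\sigma_k)$ and $\mathcal E_j(\sigma)$ are bounded by $\gamma\mathcal E_j(\rho)$. The Choi operators of $\mathcal E_j\circ\Lambda$ are bounded too, because $\mathcal E_j(\Lambda(\mathbb 1))\le2\theta\gamma\,\mathcal E_j(\rho)$. All the cones involved are closed, so a subsequence converges to a feasible point for $\rho'$. This proves Theorem 1.

For Theorem 2, the operator $\sigma_{k_1}\otimes\dots\otimes\sigma_{k_n}$ has Schmidt number at most $k_1\cdots k_n$. By (3),
$$
mf(\rho^{\otimes n})\le\operatorname{Tr}\mathcal E\Big(\big(\textstyle\sum_kk\sigma_k\big)^{\otimes n}\Big)\le\gamma^n\operatorname{Tr}\mathcal E(\rho^{\otimes n}).\qquad\square
$$

### A no-cloning inequality under postselection

**Lemma 7.** *Let $\mathcal E$ be a separable map acting on two bipartite blocks, of local dimensions $k\ge1$ and $l\ge1$. For every $t>0$,*
$$
\Big(m-\frac1m\Big)f(\Gamma_k\otimes\Gamma_l)\le\ln\!\Big(1+\frac1t\Big)\;e\Big(\frac{k\,\Gamma_k\otimes\mathbb 1+l\,\mathbb 1\otimes\Gamma_l}{2}+\frac{3t}{2}\,\mathbb 1\Big).
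$$

**Proof.** By linearity, we may assume that $\mathcal E$ has one Kraus operator $a\otimes b\ne0$. All matrix norms below are Hilbert–Schmidt norms.

*Step 1: matrix form.* For $z,w\in\mathbb C^m$, define the $k\times l$ matrices
$$
A(z)_{ij}=\sum_{u=1}^m z_u\langle u|a|ij\rangle,\qquad B(w)_{ij}=\sum_{u=1}^m w_u\overline{\langle u|b|ij\rangle}.
$$
Let $(z,w)$ be a uniformly random orthonormal pair. Since $\mathbb E\,\bar w_uw_v=\delta_{uv}/m$,
$$
\tfrac1m f(\Gamma_k\otimes\Gamma_l)=\big|\mathbb E\operatorname{Tr}B(w)^\dagger A(w)\big|^2. \tag{4}
$$
The state $\mathbb E\,|\bar z,w\rangle\langle\bar z,w|$ is invariant under all $\bar U\otimes U$ and is orthogonal to $\Phi_m$. It therefore equals $(\mathbb 1-\Phi_m)/(m^2-1)$, which gives
$$
\frac{e(\Gamma_k\otimes\mathbb 1)}{m^2-1}=\mathbb E\|B(w)^\dagger A(z)\|^2,\qquad
\frac{e(\mathbb 1\otimes\Gamma_l)}{m^2-1}=\mathbb E\|A(z)B(w)^\dagger\|^2. \tag{5}
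$$
Set $N=\mathbb E\|A(z)\|^2>0$. Applying (3) to the separable operator $\mathbb 1$ gives
$$
N\,\mathbb E\|B(w)\|^2=\frac{\operatorname{Tr}\mathcal E(\mathbb 1)}{m^2}\le\frac{e(\mathbb 1)}{m(m-1)}\le\frac32\,\frac{e(\mathbb 1)}{m^2-1}. \tag{6}
$$

*Step 2: an averaging identity.* Write $A=A(z)$ and $A'=A(w)$. Let $s_i$, $i\le k$, be the eigenvalues of $AA^\dagger$, and let $s'_j$, $j\le l$, be those of $A^\dagger A$. From now on, matrix entries refer to the corresponding eigenbases.

For $\tau>0$ and $x\in\mathbb C$, put
$$
M(x)=\tau(1+|x|^2)\mathbb 1_k+(A+xA')(A+xA')^\dagger .
$$
For each fixed $x$, the vector $(z+xw)/\sqrt{1+|x|^2}$ is uniform on the unit sphere. Thus
$$
\mathbb E\ln\det M(x)=k\ln(1+|x|^2)+\mathbb E\ln\det M(0).
$$
Apply $\partial_x\partial_{\bar x}$ at $x=0$. The right side gives $k$. On the left, the integrand is smooth and the domain is compact, so we may differentiate inside the expectation. With $M=M(0)$,
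$$
\begin{aligned}
\partial_x\partial_{\bar x}\ln\det M(x)\big|_{0}
&=\operatorname{Tr}M^{-1}(\tau+A'A'^\dagger)-\operatorname{Tr}M^{-1}A'A^\dagger M^{-1}AA'^\dagger\\
&=\tau\operatorname{Tr}M^{-1}+\tau\operatorname{Tr}M^{-1}A'(\tau+A^\dagger A)^{-1}A'^\dagger .
\end{aligned}
$$
The second line uses $\mathbb 1-A^\dagger M^{-1}A=\tau(\tau+A^\dagger A)^{-1}$. Therefore
$$
\mathbb E\sum_{i,j}\frac{\tau\,|A'_{ij}|^2}{(\tau+s_i)(\tau+s'_j)}=\mathbb E\sum_i\frac{s_i}{\tau+s_i}. \tag{7}
$$

*Step 3: integration over scales.* Let $\kappa=\min(k,l)$, $\tau_0=tN/\kappa$, and $h_{ij}=\tau_0+(s_i+s'_j)/2$. The arithmetic–geometric mean inequality gives
$$
\int_{\tau_0}^\infty\frac{d\tau}{(\tau+s_i)(\tau+s'_j)}\ge\frac1{h_{ij}}.
$$
Integrating (7) against $d\tau/\tau$ over $[\tau_0,\infty)$, we obtain
$$
\mathbb E\sum_{i,j}\frac{|A'_{ij}|^2}{h_{ij}}\le\mathbb E\sum_i\ln\Big(1+\frac{s_i}{\tau_0}\Big)\le\kappa\ln\Big(1+\frac1t\Big). \tag{8}
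$$
The last step uses concavity, since at most $\kappa$ of the $s_i$ are nonzero and $\mathbb E\sum_is_i=N$.

*Step 4: Cauchy–Schwarz.* With $B=B(w)$,
$$
\sum_{i,j}h_{ij}|B_{ij}|^2=\tau_0\|B\|^2+\tfrac12\|B^\dagger A\|^2+\tfrac12\|AB^\dagger\|^2 .
$$
Combining (4), (5), (6) and (8),
$$
\begin{aligned}
\frac{f(\Gamma_k\otimes\Gamma_l)}m
&\le\Big(\mathbb E\sum_{i,j}\frac{|A'_{ij}|^2}{h_{ij}}\Big)\Big(\mathbb E\sum_{i,j}h_{ij}|B_{ij}|^2\Big)\\
&\le\frac{\ln(1+1/t)}{m^2-1}\;e\Big(\frac\kappa2\,(\Gamma_k\otimes\mathbb 1+\mathbb 1\otimes\Gamma_l)+\frac{3t}2\mathbb 1\Big).
\end{aligned}
$$
Since $\kappa\le k$ and $\kappa\le l$, the lemma follows. $\square$

### Proof of Theorem 3

Write $P=P_{k,\theta}$. For $J\subseteq\{1,\dots,n\}$, the map
$$
X\mapsto\mathcal E\big(\sigma^{\otimes J^c}\otimes\Lambda^{\otimes J}(X)\big)
$$
is separable. Call its functionals $f_J$ and $e_J$. Expanding the tensor powers of (2) gives
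$$
f(\rho^{\otimes n})\le\sum_Jf_J(\Gamma_k^{\otimes J}),\qquad\sum_Je_J(P^{\otimes J})\le\gamma^ne(\rho^{\otimes n}).
$$
It therefore suffices to show, for every $J$, that
$$
(m-1)f_J(\Gamma_k^{\otimes J})\le c_n\,e_J(P^{\otimes J}). \tag{9}
$$

Let $j=|J|$. For $S\subseteq J$, put $Z_S=(k\Gamma_k)^{\otimes S}\otimes\mathbb 1^{\otimes J\setminus S}$. Then
$$
P^{\otimes J}=2^{-j}\sum_{S\subseteq J}\theta^{2|S|-j}Z_S. \tag{10}
$$
Choose $t=(2\theta)^{-n}$. Then $t\mathbb 1\le P^{\otimes J}$, and $\ln(1+1/t)\le L:=(n+1)\ln(2\theta)$. Lemma 7, applied to the blocks $S$ and $J\setminus S$, gives
$$
(m-1)f_J(\Gamma_k^{\otimes J})\le L\;e_J\Big(\frac{Z_S+Z_{J\setminus S}}2+\frac32P^{\otimes J}\Big). \tag{11}
$$

If $\theta=1$, average (11) over all $S$. By (10), the mean of $Z_S$ is $P^{\otimes J}$. So (9) holds with constant $\frac52(n+1)\ln2\le2(n+1)$.

For general $\theta$, average over the sets with $|2|S|-j|\le1$. This family is closed under complements and has at least $2^j/(n+1)$ members. By (10), the mean of $Z_S$ over it is at most $(n+1)\theta P^{\otimes J}$. So (9) holds with constant
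$$
L\big[(n+1)\theta+\tfrac32\big]\le2(n+1)^2\theta\ln(2\theta).
$$

If $\sigma=0$, only $j=n$ contributes. If $n$ is also even, then $2|S|=j$ throughout the family, and the factor $\theta$ outside the logarithm is not needed. $\square$

### Proof of Theorem 4

*A common form.* First suppose that
$$
\rho=C\Phi_d+(1-C)\omega,\qquad\omega=\tfrac1d\Phi_d+\nu, \tag{12}
$$
where $\omega$ is a separable state, $\nu\ge0$ and $\nu\Phi_d=0$. Equivalently, $\rho=\frac\mu d\Phi_d+(1-C)\nu$.

Isotropic states have this form, because the isotropic state of fidelity $1/d$ is separable [15]. So do the Bell-diagonal states $F\Phi_2+\sum_{i=1}^3p_i\Psi_i$ with $F>1/2$, where the $\Psi_i$ are the other three Bell states. Indeed, such a state equals $(2F-1)\Phi_2+\sum_ip_i(\Phi_2+\Psi_i)$, and each $\Phi_2+\Psi_i$ is separable.

*The value of $\Xi$.* Take $\sigma_1=\mu(1-C)\omega$ and $\sigma_d=\mu C\Phi_d/d$. Then $\sigma_1+d\sigma_d=\mu\rho$, and
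$$
\sigma_1+\sigma_d=\tfrac\mu d\Phi_d+\mu(1-C)\nu\ge\rho .
$$
Thus $\Xi(\rho)\le\mu$. Theorem 2 with $n=1$ and $m=d$ gives the reverse inequality.

*Lower bound.* Let $D=d^n$. The state $\rho^{\otimes n}$ has fidelity $G=\mu^n/D>1/D$ with $\Phi_D$. Twirling by $U\otimes\bar U$ makes it proportional to $\Gamma_D+\eta\mathbb 1$, where
$$
\eta=\frac{D(1-G)}{D^2G-1}\le\frac1{DG}.
$$
Projecting both sides onto the first $m$ levels leaves $\Gamma_m+\eta\mathbb 1$. Hence
$$
Q_m(\rho^{\otimes n})\ge\frac{m+\eta}{(m+1)\eta}\ge\frac23DG=\frac23\mu^n .
$$

*Upper bound.* Let $s$ be an integer with $m\ge2d^s$. Let $S$ contain each copy independently with probability $C$, and put $X_S=\Phi_d^{\otimes S}\otimes\omega^{\otimes S^c}$. Then $\rho^{\otimes n}=\mathbb EX_S$, and $X_S$ has Schmidt number at most $d^{|S|}$. For $|S|\le s$, (3) gives
$$
e(X_S)\ge\frac m2\,d^{-|S|}f(X_S)=\frac m2\sum_{T\subseteq S^c}f\big((\Phi_d/d)^{\otimes T^c}\otimes\nu^{\otimes T}\big).
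$$
Let $\pi=\Pr[\mathrm{Bin}(n,C)\le s]$. For fixed $T$, the probability that $S\cap T=\emptyset$ and $|S|\le s$ is at least $(1-C)^{|T|}\pi$. Averaging over $S$,
$$
e(\rho^{\otimes n})\ge\frac{m\pi}2\,f\Big(\big[\tfrac1d\Phi_d+(1-C)\nu\big]^{\otimes n}\Big)\ge\frac{m\pi}{2\mu^n}\,f(\rho^{\otimes n}). \tag{13}
$$
For $s=\lceil Cn\rceil$ we have $\pi\ge1/2$, since a binomial median is at most the mean rounded up [18]. This gives $Q_m\le4\mu^n$.

*General two-qubit states.* We use the normal form of Refs. [6,7] and recall the argument. The numbers $\lambda_i$ are continuous in $\rho$. They are invariant under $\rho\mapsto(g\otimes h)\rho(g\otimes h)^\dagger$ for $g,h\in SL_2(\mathbb C)$, because $g^TYg=Y$.

Let $\rho_*$ minimize the trace on the closure of this orbit. It is nonzero, since $\lambda_1>0$ for entangled states [14]. Stationarity of the trace makes both marginals of $\rho_*$ proportional to the identity, so $\rho_*$ is Bell-diagonal up to local unitaries. Its eigenvalues are then the $\lambda_i$. After normalization, it has the form (12) with the stated $C$.

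If $\rho$ has full rank, the trace is at least $\lambda_{\min}\|g\|^2\|h\|^2$, so the minimum is attained on the orbit itself. Then $\rho$ and $\rho_*$ are related by invertible filters, and all the claims transfer.

If $\rho$ is singular, filters still bring it arbitrarily close to the normalized $\rho_*$. This gives the lower bounds on $Q_m$ and $\Xi$. For the upper bounds, approximate $\rho$ by full-rank states. The inequality between the outer terms of (13) passes to the limit for fixed $\mathcal E$ and $s$. The feasible points for $\Xi$ are bounded, so a subsequence converges. $\square$

### Proof of Theorem 5

The conditions (2) are homogeneous, so we may take $\rho=\Gamma_d+\delta\mathbb 1$ with $0<\delta<1$. Then $\mu=dF=(d+\delta)/(1+\delta d)$, and $F\le(d-1)/2d$ is equivalent to $(d-2)\delta\ge1$.

Choose $k=d$, $\Lambda=\alpha\,\mathrm{id}$, and the separable operator $\sigma=\beta(\Gamma_d+\mathbb 1)$, with $\alpha,\beta\ge0$. The first condition in (2) becomes
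$$
\beta\ge\delta,\qquad(\alpha+\beta)d+\beta\ge d+\delta. \tag{14}
$$
The second holds with equality if
$$
\beta+\frac{\alpha\theta d}2=\gamma,\qquad\beta+\frac\alpha{2\theta}=\gamma\delta. \tag{15}
$$

*(i)* Take $\theta=1$, $\gamma=\mu$, and
$$
\alpha=\frac{2\mu(1-\delta)}{d-1},\qquad\beta=\frac{\mu(\delta d-1)}{d-1}.
$$
Then (15) holds, and the second part of (14) is an equality. The first part follows from
$$
\beta-\delta=\frac{d(1-\delta)\,[(d-2)\delta-1]}{(d-1)(1+\delta d)}\ge0 .
$$
Theorems 3 and 4 now give the two bounds on $Q_m$. Letting $n\to\infty$ in the same theorems shows that no $\gamma<\mu$ is feasible.

*(ii)* Put $q=\sqrt{1+d/\delta}$, which exceeds $d-1$ in this range. Take $\alpha=1-\delta$, $\beta=\delta$ and $\theta=(q+1)/d\ge1$. Then (14) holds with equality. Since $d/(q+1)=\delta(q-1)$, both equations in (15) hold with $\gamma=[1+\delta+(1-\delta)q]/2$.

*Full-rank two-qubit states.* By the normal form, we may assume $\rho=F\Phi_2+\sum_ip_i\Psi_i$ with $F>1/2$ and all $p_i>0$. The identity protocol in (1) gives $\Omega(\rho)\ge F/(1-F)>1$.

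Take $\gamma$ slightly below $F/(1-F)$, so that $\xi=F-\gamma(1-F)>0$ is small. Choose $k=2$, $\theta=1$, and
$$
\Lambda=2\xi\,\mathrm{id},\qquad\sigma=\sum_i(\gamma p_i-\xi)(\Phi_2+\Psi_i).
$$
Then
$$
\sigma+\Lambda(\Gamma_2)=F\Phi_2+\sum_i(\gamma p_i-\xi)\Psi_i,\qquad
\sigma+\Lambda(P_{2,1})=(F+\xi)\Phi_2+\gamma\sum_ip_i\Psi_i .
$$
Once $\xi\le(\gamma-1)\min_ip_i$, the operator $\sigma$ is separable and both conditions in (2) hold. $\square$

### Proof of Corollary 6

Part (i) follows by taking logarithms in Theorems 3 and 5(i) with $m=2$.

For (ii), write $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$. The Schmidt decomposition gives $|\psi_j\rangle=(x_j\otimes y_j)\sum_{i=1}^d|ii\rangle$ with contractions $x_j,y_j$. Let $\Lambda$ have Kraus operators $\sqrt{p_j}\,x_j\otimes y_j$. Then
$$
\Lambda(\Gamma_d)=\rho,\qquad\Lambda(\mathbb 1)\le\mathbb 1\le\rho/\lambda_{\min}.
$$
Thus (2) holds with $\sigma=0$, $\theta=(d\lambda_{\min})^{-1/2}\ge1$ and $\gamma=(d/\lambda_{\min})^{1/2}$. We have $\theta\le\gamma$, and $2\theta\le1/\lambda_{\min}$ because $\lambda_{\min}\le1/d^2$. The even and odd cases of Theorem 3 give the claim. $\square$

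### PPT maps attain the projective robustness exponent

Let $R=\Phi_d^{\otimes n}$ and $W=[(\mathbb 1-\Phi_d)/(d-1)]^{\otimes n}$. Consider the completely positive map
$$
X\mapsto\operatorname{Tr}(RX)\,\Phi_m+\operatorname{Tr}(WX)\,\frac{\mathbb 1-\Phi_m}{m-1}.
$$
After partial transposition, the first term of its Choi operator has operator norm $d^{-n}/m$, and the second is at least $d^{-n}\mathbb 1/m$. The map is therefore PPT. On $n$ isotropic copies it gives
$$
(m-1)\frac{1-\varepsilon}{\varepsilon}=\frac{m-1}{m+1}\Big(\frac{(d-1)F}{1-F}\Big)^n\ge\frac13\,\Omega(\rho)^n .
$$
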